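\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\Q{\mathbb{Q}}
\def\D{\mathcal{D}}
\def\HH{\mathcal{H}}
\def\PP{\mathcal{P}}
\def\e{\varepsilon}
\def\Conf{\mathit{Conf}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[A short proof of generic unique ergodicity]{A short proof of unique ergodicity for generic staircases and wind-trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
M\'alaga Sabogal and Troubetzkoy found that generic infinite staircases and generic Ehrenfest wind-trees are uniquely ergodic in almost every direction. We give a short proof, based on one weak limit of measures, which needs neither the Hopf ergodic theorem nor Teichm\"uller dynamics. It covers all Diophantine directions, and a dense $G_\delta$ set of directions which depends on the surface. We show that this dependence, absent from the original statement, cannot be avoided.
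\end{abstract}
\maketitle

\section{Introduction}

On a compact translation surface, area is the only invariant measure of the flow in almost every direction, as Kerckhoff, Masur and Smillie proved \cite{KeMaSm}. Surfaces of infinite area obey no such general rule. Some are ergodic in almost every direction \cite{HoHuWe,HuWe} and some in almost none \cite{FrUl}, and an ergodic flow may still preserve many Radon measures \cite{Ho,HoHuWe}. Following their work on generic ergodicity \cite{MSTr1,MSTr2}, M\'alaga Sabogal and Troubetzkoy found that uniqueness is nevertheless the generic behavior in two families, staircases and wind-trees \cite{MSTr3}. For a recent genericity result in infinite genus and finite area, see \cite{FoSc}.

We give a new proof of the main result of \cite{MSTr3} in both settings (Theorems \ref{stair} and \ref{wind}). One quantifier in the original statements has to be corrected, as we explain in \S\ref{compare}.

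The original proof approximates a surface by a \emph{ringed} one, in which a compact piece is sealed off, and compares Hopf averages on the two surfaces orbit by orbit. This requires uniform convergence in a Cantor model, maps matching two partitions by singular orbits, estimates uniform in the direction, and a separate discussion of dissipative measures. We compare invariant measures instead. As the parameters tend to a ringed surface, any invariant Radon measures, normalized on the compact piece, have a weak limit point. The limit has no atoms, so it does not see the discontinuities and is invariant; hence it is the length measure. This is Lemma \ref{key}, and Baire's theorem does the rest.

We take the compact pieces to be square-tiled, so \cite{KeMaSm} is not needed either. Unique ergodicity of square-tiled surfaces in irrational directions is known \cite{Bo1,Ve}, and the appendix gives a half-page proof using an argument of Boshernitzan \cite{Bo2}. The only dynamical theorems we quote are the unique ergodicity of irrational rotations and the classical minimality criterion.

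The ringed approximations are taken from \cite{MSTr3}, and so is the observation that every point can be followed either forward or backward in time. Category arguments of this kind for billiards go back to \cite{ZeKa,KeMaSm}. Passing to weak limits of invariant measures is a standard device for continuous maps of compact spaces.

\section{Definitions and main results}

\subsection{Ergodic theory}
Our phase spaces $X$ are countable disjoint unions of circles, or of compact intervals, all of the same length. The length measure is denoted by $\mu$. Since trajectories stop at singular points, the dynamics is an injective Borel map $T$ from a subset of $X$ to $X$. A Borel measure $m$ is \emph{Radon} if it is finite on compact sets, and \emph{invariant} if
\[
m(TE)=m(E)\quad\text{for every Borel set $E$ in the domain of $T$.}
\]
This follows from the usual definition of invariance, whether singular orbits are discarded or continued injectively. We call $T$ \emph{uniquely ergodic} if its invariant Radon measures are exactly the multiples of $\mu$. In that case $\mu$ is ergodic, because its restriction to an invariant set is an invariant Radon measure. So, up to a factor, $\mu$ is also the only ergodic one.

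A direction $\theta\in\mathbb{S}^1$ is \emph{irrational} if it is parallel to no nonzero vector of $\Z^2$. For $j\ge1$ let
\[
K_j:=\big\{\theta:\ |a\cos\theta+b\sin\theta|\ge \tfrac1j(|a|+|b|)^{-j}\ \text{ for all }(a,b)\in\Z^2\setminus\{0\}\big\}.
\]
These are compact sets of irrational directions. Their union $\D$ is the set of \emph{Diophantine} directions, which has full measure.

\subsection{Staircases}
Give $[0,1]^\Z$ the product topology and let $w\in[0,1]^\Z$. Stack rectangles $R_j$, $j\in\Z$, of width $2$ and height $1$, shifting $R_{j+1}$ to the right so that it rests on $R_j$ along a segment of length $w_j$. The \emph{staircase} $S_w$ is obtained by gluing opposite boundary segments by horizontal and vertical translations.

The horizontal midlines of the rectangles form a section $X:=\Z\times\R/2\Z$. In a non-horizontal direction $\theta$ the return map to $X$ is
\begin{equation}\label{formula}
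T^{w,\theta}=\rho_\theta\circ\sigma_w\circ\rho_\theta .
\end{equation}
Here $\rho_\theta$ rotates each circle by $\cos\theta/(2|\sin\theta|)$, and $\sigma_w$ is the involution
\[
\sigma_w(j,x):=\begin{cases}
(j-1,\ x+2-w_{j-1}) & \text{if } 0<x<w_{j-1},\\
(j,\ x) & \text{if } w_{j-1}<x<2-w_j,\\
(j+1,\ x-2+w_j) & \text{if } 2-w_j<x<2.
\end{cases}
\]

\begin{theorem}\label{stair}
There is a dense $G_\delta$ set $G\subset[0,1]^\Z$, contained in $(0,1)^\Z$, with the following property. For every $w\in G$, the map $T^{w,\theta}$ is uniquely ergodic for all $\theta$ in a dense $G_\delta$ set $\HH_w$ of full measure, and $\HH_w\supset\D$.
\end{theorem}

\subsection{Wind-trees}
After a similarity, the \emph{trees} of \cite{MSTr3}, whatever their size, become closed unit squares with horizontal and vertical sides. We work in these coordinates and write $\|\cdot\|$ for the maximum norm. A \emph{configuration} is a set $g\subset\R^2$ of tree centers with mutual distances at least $1$. The space $\Conf$ of configurations carries the Hausdorff distance between the closed subsets $g\cup\{\infty\}$ of the sphere. It is compact, since the condition on distances passes to limits.

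A particle moves outside the trees, reflects elastically in their sides, and stops if it hits a corner. If it starts in a direction $\theta$ not parallel to an axis, it only takes the directions $\pm\theta,\pi\pm\theta$, which we label by their quadrants. For each tree and each of these directions, parametrize the lines meeting the tree affinely by $[0,1]$, and place a particle where the line leaves the tree. This gives the phase space
\[
X^g:=g\times\{1,2,3,4\}\times[0,1].
\]
The billiard map $T^{g,\theta}$ gives the state just after the next collision. It is undefined if the starting point lies on a second tree, if there is no next collision, or if that collision is at a corner. The measure $\mu$ is proportional to the width of a parallel beam, so it is invariant.

\begin{theorem}\label{wind}
There is a dense $G_\delta$ set $G\subset\Conf$ with the following property. For every $g\in G$, the map $T^{g,\theta}$ is uniquely ergodic for all $\theta$ in a dense $G_\delta$ set $\HH_g$ of full measure, and $\HH_g\supset\D$. Moreover the trees of $g$ are pairwise disjoint, and every ray not parallel to an axis meets one of them.
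\end{theorem}

In both theorems the flow is a suspension of $T$, with return time bounded below on compact sets. Hence, up to a factor, area is its only invariant Radon measure.

\subsection{Comparison to the original statements}\label{compare}
The theorems of \cite{MSTr3} ask for a set $\HH$ of good directions which has full measure, is independent of the parameter in $G$, and is a dense $G_\delta$. Our set $\D$ has the first two properties, and our sets $\HH_w$ and $\HH_g$ have the first and the third. We do not obtain all three at once, because the last two are incompatible.

\begin{proposition}\label{sharp}
In either model, let $G$ be a dense $G_\delta$ set of parameters and $\HH$ a dense $G_\delta$ set of directions. Then for some pair in $G\times\HH$, either $\mu$ is not ergodic or there is a periodic orbit. In both cases $\mu$ fails to be the unique ergodic invariant Radon measure.
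\end{proposition}

The discrepancy comes from the last step of \cite[\S4]{MSTr3}. There the parameter lies in infinitely many sets of one sequence and the direction in infinitely many sets of another, and this is assumed to happen along a common subsequence.

\section{Non-unique ergodicity}
This section is not used in the proofs of the theorems.

\begin{proof}[Proof of Proposition \ref{sharp}]
It suffices to find a nonempty open set $O$ of parameters and a continuous open map $\vartheta:O\to\mathbb{S}^1$ such that the conclusion holds for every pair $(p,\vartheta(p))$. Indeed, $\vartheta^{-1}(\HH)$ is then a dense $G_\delta$ subset of $O$, so it meets $G$.

For staircases let $O:=\{0<w_0<1\}$ and $\vartheta(w):=\arctan(2/w_0)$. The parts of $R_0$ and $R_1$ lying one above the other form a vertical cylinder of width $w_0$ and circumference $2$. It separates the lower half of $S_w$ from the upper half. A trajectory of slope $2/w_0$ rises by exactly $2$ while crossing the cylinder, so it leaves at the height at which it entered and returns to the half it came from. Thus $\mu$ is not ergodic.

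For wind-trees let $O$ consist of the configurations with one center at distance less than $1/4$ from each of the points $(\pm2,0)$, $(0,\pm2)$, and no other center in $[-4,4]^2$. Extend the four sides facing the origin to form a rectangle, of width $b$ and height $h$. The midpoints of its sides are interior points of sides of the four trees. Joining them gives a periodic orbit in the direction $\vartheta(g):=\arctan(h/b)$. The map $\vartheta$ is continuous, and it is open because the top tree can be moved up and down.
\end{proof}

\section{Proof of the staircase theorem}\label{secStair}

We first express unique ergodicity by countably many inequalities. We then show that each of them holds near suitable ringed staircases.

For $k\ge1$, cut each circle $\{j\}\times\R/2\Z$ with $|j|\le k$ into $2^k$ equal half-open arcs, starting at $0$. Call these arcs \emph{$k$-cells}. The pair $(w,\theta)$ is \emph{$k$-balanced} if every $T^{w,\theta}$-invariant Radon measure $m$ satisfies
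\[
m(I)\le\big(1+\tfrac1k\big)\,m(J)\quad\text{for all $k$-cells $I,J$.}
\]

\begin{lemma}\label{criterion}
If $(w,\theta)$ is $k$-balanced for every $k$, then $T^{w,\theta}$ is uniquely ergodic.
\end{lemma}

\begin{proof}
Let $m$ be an invariant Radon measure and let $I,J$ be $k$-cells. For $l\ge k$ they consist of equally many $l$-cells, so $m(I)\le(1+1/l)\,m(J)$. Letting $l\to\infty$, we see that all $k$-cells have the same mass. Hence $m/\mu$ takes the same value on all cells of all levels. The cells determine the measure, so $m$ is a multiple of $\mu$.
\end{proof}

Call $w$ \emph{$N$-ringed} if $w_{-N}=w_N=0$ and $w_j\in\Q\cap(0,1)$ for $|j|<N$. For each $k$, the parameters which are $N$-ringed for some $N>k$ are dense.

Fix an $N$-ringed $w$ and an irrational $\theta$, and put
\[
T:=T^{w,\theta},\qquad Y:=\{-N+1,\dots,N\}\times\R/2\Z .
\]
For $j\in\Z$, say that $T^j$ is \emph{stable} at $x\in Y$ if the map $(w',\theta',x')\mapsto (T^{w',\theta'})^j x'$ is defined and continuous near $(w,\theta,x)$, with values in $Y$. We need three facts.
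\begin{itemize}
\item[\bf R1] $T$ is stable at each point of $Y$ at which it is defined.
\item[\bf R2] For each $x\in Y$ there is a sign $\pm$ such that the maps $T^{\pm j}$, $j\ge0$, are stable at $x$ and the points $T^{\pm j}x$ are distinct.
\item[\bf R3] Normalized length is the only $T$-invariant probability measure on $Y$ without atoms.
\end{itemize}
Formula \eqref{formula} shows that every power of $T$ is stable wherever it is defined on $Y$, which gives {\bf R1}. The rectangles $R_{-N+1},\dots,R_N$ close up into a compact connected surface. Since the $w_j$ are rational, it is tiled by equal squares, with all singular points at vertices. So {\bf R2} and {\bf R3} follow from the two parts of Proposition \ref{tiled} in the appendix.

\begin{lemma}\label{key}
Let $w$ be $N$-ringed with $N>k$, and let $\theta$ be irrational. Then all pairs in a neighborhood of $(w,\theta)$ are $k$-balanced.
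\end{lemma}

\begin{proof}
Suppose not. Then there are pairs $(w^n,\theta^n)\to(w,\theta)$, Radon measures $m_n$ invariant under $T_n:=T^{w^n,\theta^n}$, and $k$-cells $I,J\subset Y$ with
\begin{equation}\label{bad}
m_n(I)>\big(1+\tfrac1k\big)\,m_n(J).
\end{equation}
Here we have passed to a subsequence to make $I$ and $J$ independent of $n$. As $Y$ is compact and $m_n(I)>0$, we may normalize so that $m_n(Y)=1$. Along a further subsequence, the restrictions $m_n|_Y$ converge weakly to a probability measure $m$ on $Y$.

\smallskip
\emph{The measure $m$ has no atoms.} Let $x\in Y$ and $L\ge1$. By {\bf R2} there is an open neighborhood $U$ of $x$ such that, for large $n$, the sets $T_n^{\pm j}U$ with $0\le j<L$ are defined, pairwise disjoint and contained in $Y$. They have equal $m_n$-measure, so $m_n(U)\le1/L$. Therefore
\[
m(\{x\})\le m(U)\le\liminf_n m_n(U)\le 1/L,
\]
and $L$ is arbitrary. It follows that
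\begin{equation}\label{arcs}
m_n(A_n)\to m(A)\quad\text{whenever arcs $A_n\subset Y$ converge to an arc $A$.}
\end{equation}

\emph{The measure $m$ is $T$-invariant.} By {\bf R1} the domain of $T$ in $Y$ is open, so it is enough to consider a closed arc $E$ in this domain. Again by {\bf R1}, the injective maps $T_n$ are defined and continuous on $E$ for large $n$, and converge uniformly to $T$. So the arcs $T_nE$ converge to $TE$, and \eqref{arcs} gives
\[
m(TE)=\lim_n m_n(T_nE)=\lim_n m_n(E)=m(E).
\]

By {\bf R3}, $m$ is normalized length. By \eqref{arcs}, $m_n(I)$ and $m_n(J)$ then have the same positive limit, which contradicts \eqref{bad}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stair}]
Let $W_k$ be the interior of the set of $k$-balanced pairs, and let
\[
G_{j,k}:=\{w:\ \{w\}\times K_j\subset W_k\}.
\]
This set is open because $K_j$ is compact. It is dense because, by Lemma \ref{key}, it contains all $N$-ringed parameters with $N>k$. By Baire's theorem,
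\[
G:=(0,1)^\Z\cap\bigcap_{j,k}G_{j,k}
\]
is a dense $G_\delta$ set. For $w\in G$ put
\[
\HH_w:=\bigcap_k\{\theta:\ (w,\theta)\in W_k\}.
\]
This is a $G_\delta$ set containing $\D$, so it is dense and of full measure. By Lemma \ref{criterion}, $T^{w,\theta}$ is uniquely ergodic for every $\theta\in\HH_w$.
\end{proof}

\section{Proof of the wind-tree theorem}

The previous section used the geometry only through the density of ringed parameters and facts {\bf R1}--{\bf R3}. We now supply these for wind-trees. The \emph{$k$-cells} of $g$ are obtained by partitioning the four intervals of each tree centered in $[-k,k]^2$ into $2^k$ dyadic intervals each. Balanced pairs $(g,\theta)$ are defined as before, and Lemma \ref{criterion} holds with the same proof.

\subsection{Ringed configurations}
Call $g$ \emph{$N$-ringed} if it consists of the points $z\in\Z^2$ with $\|z\|=N$, together with finitely many \emph{inner} points $z\in\Q^2$ with $\|z\|<N-1$ and mutual distances greater than $1$. Every configuration can be approximated by such configurations with $N$ as large as we like. Keep its centers in a large ball, dilate them slightly, move them to nearby rational points, and add a distant ring.

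Fix an $N$-ringed $g$. The table inside the ring is a square with finitely many disjoint square holes, and all corners of trees are rational. Its four reflected copies glue into a compact connected square-tiled surface $M$, in which all corners are vertices and the billiard becomes a translation flow.

\subsection{The return map to the inner trees}
Let $Y\subset X^g$ be the compact set belonging to the inner trees. If $g'$ is close to $g$, then $g'$ has exactly one center near each center of $g$, and no other center with $\|z\|\le N+1$. This identifies $Y$ with a subset of $X^{g'}$, which contains all $k$-cells of $g'$ when $k<N$.

Let $T_Y^{g',\theta'}$ be the first return map of $T^{g',\theta'}$ to $Y$, defined at the points which do return. It is injective. Splitting a set according to the return time shows that it preserves the restriction to $Y$ of every $T^{g',\theta'}$-invariant measure. We check {\bf R1}--{\bf R3} for this family of maps at $(g,\theta)$, with $\theta$ irrational.

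Consider a finite trajectory which starts on an inner tree and meets no corner after its starting point. It hits sides transversally at interior points, and its starting tree touches no other tree. It therefore persists, with the same sequence of sides, and varies continuously under small changes of the configuration, the direction and the initial state. This proves that the positive powers of $T_Y^{g,\theta}$ are stable wherever they are defined, and in particular {\bf R1}. In the same way, the negative powers are stable at $x$ if the backward trajectory of $x$, including its starting point, contains no corner.

The set $Y$ is a finite union of transversal segments in $M$, and $\mu$ is proportional to their transverse length. By Proposition \ref{tiled}(a), either the forward trajectory of $x\in Y$ meets no corner after its starting point, or the backward trajectory contains no corner at all. The half-trajectory in question is dense in $M$ and not closed, so it returns to $Y$ infinitely often, at distinct points. This is {\bf R2}. Finally, {\bf R3} is Proposition \ref{tiled}(b).

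\begin{proof}[Proof of Theorem \ref{wind}]
The proof of Lemma \ref{key} now applies, with $T_n:=T_Y^{g^n,\theta^n}$. So the sets $G_{j,k}\subset\Conf$, defined as in Section \ref{secStair}, are open and dense. On their intersection we obtain the sets $\HH_g$ as before.

For the last assertion, let $O_k$ be the set of configurations with two properties: the trees centered in $[-k,k]^2$ are pairwise disjoint, and every ray which starts in $[-k,k]^2$ at an angle of at least $1/k$ with both axes meets the interior of a tree. These rays form a compact set, and $O_k$ is open. It contains all $N$-ringed configurations with $N>k$, so it is dense. Take $G:=\bigcap_{j,k}(G_{j,k}\cap O_k)$.
\end{proof}

\section{Appendix: square-tiled surfaces}

A \emph{square-tiled surface} is obtained from finitely many equal squares with horizontal and vertical sides, by gluing the sides in pairs by translations. We use the classical minimality criterion: on a compact connected translation surface with marked points, in a direction with no saddle connection, every infinite half-trajectory is dense (\cite{Ke,ZeKa}; see \cite[\S1]{MaTa}). Part (b) below is known \cite{Bo1,Ve}, and our proof adapts \cite{Bo2}.

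\begin{proposition}\label{tiled}
Let $M$ be a connected square-tiled surface and $\theta$ an irrational direction.
\begin{itemize}
\item[(a)] No trajectory in the direction $\theta$ is closed or joins two vertices, equal or not. Every infinite half-trajectory is dense.
\item[(b)] For the return map to a finite union of transversal segments, every finite invariant measure without atoms is a multiple of transverse length.
\end{itemize}
\end{proposition}

\begin{proof}
We may assume that there are $d$ squares of side $1$. Trajectories project to irrational lines on $\R^2/\Z^2$, and vertices project to $0$. Together with the minimality criterion this gives (a).

By minimality, the flow carries finite invariant measures without atoms bijectively from one transversal to any other, and it preserves transverse length. So it suffices to prove (b) for the union $Z=\{1,\dots,d\}\times[0,1)$ of the bottom sides, with its length measure $\mu$. Reversing time if necessary, assume $\sin\theta>0$ and put $\alpha:=\cot\theta$. The return map $R$, made right-continuous, is a $\mu$-preserving bijection of $Z$ which covers the rotation $x\mapsto x+\alpha \bmod 1$. A finite $R$-invariant measure projects to a multiple of Lebesgue measure. It is therefore absolutely continuous, and its density is invariant. It remains to show that $\mu$ is ergodic.

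Let $\PP_q$ be the partition of $Z$ obtained by cutting each side at the points $-j\alpha\bmod 1$, $0\le j<q$. Its mesh tends to $0$, and $R$ maps each interval of $\PP_{q+1}$ into an interval of $\PP_q$. If $q$ is the denominator of a convergent of $\alpha$, then $\operatorname{dist}(j\alpha,\Z)\ge 1/(2q)$ for $0<j<q$, so every interval of $\PP_q$ has length at least $1/(2q)$.

Suppose that $A\subset Z$ is invariant and that
\[
\e:=\min\big\{\tfrac1{32},\ \tfrac14\mu(A),\ \tfrac14\mu(Z\setminus A)\big\}>0 .
\]
Choose $r$ and a union $B$ of intervals of $\PP_r$ with $\mu(A\triangle B)<\e$. Take a denominator $q\ge2r+4$, and put
\[
n:=q-r,\qquad f:=\frac1n\sum_{j=0}^{n-1}1_B\circ R^j .
\]
Then $f$ is constant on each interval of $\PP_q$. Since $A$ is invariant, $\|f-1_A\|_1<\e$, so $f$ takes a value below $1/4$ and a value above $3/4$. A dense orbit meets both values, and along an orbit $f$ changes by $0$ or $\pm1/n$ at each step. Hence $f$ takes every value $i/n\in[1/4,3/4]$. There are at least $n/2-1\ge q/4$ such values. Each is taken on an interval of length at least $1/(2q)$, on which $|f-1_A|\ge1/4$. Thus
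\[
\|f-1_A\|_1\ge\frac q4\cdot\frac1{2q}\cdot\frac14=\frac1{32}\ge\e,
\]
a contradiction.
\end{proof}

\end{document}
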